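# The inverse problem for portraits of complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The portrait of a network lists, for each $\ell$, the distribution of the number of nodes at distance $\ell$ from a node. We show that no algorithm can decide whether two given distributions are the first two rows of a portrait. This holds for one fixed degree distribution, and even if the rows are promised to be either exactly realizable or bounded away from those of all finite networks. When the size is also prescribed, the problem is NP-complete, already for complete portraits of diameter two.

## Introduction

Large networks are usually described through a few statistics, and a model is judged by how well it reproduces them. Which values of these statistics are possible? Given a degree distribution and a distribution of second neighbors, is there a network that has both? How large must it be? If there is none, how close can a network come?

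Bagrow, Bollt, Skufca and ben-Avraham [1] collected such distributions in the $B$-matrix, or *portrait*, now a common tool for comparing networks [2]. They singled out the inverse problem, that of constructing networks from a portrait, as their main open question, and expected it to become harder as rows are added.

The first row alone is well understood [3,4], as are deeper neighborhoods when cycles are ignored [5]. The strongest negative results we know for shell sizes concern a fixed number of nodes, with data given node by node. Erdős and Miklós [6] proved NP-completeness for the first two shells. Boldi, Furia, Prezioso and Stewart [7] did so for all shells, using disconnected graphs with components of diameter four.

Undecidability is known for much richer data. In Csóka's theorem [8] the input is a radius and a list of permitted neighborhoods. In the refutation [9,10] of the Aldous–Lyons conjecture [11] it is an arbitrary local test on edge-labeled graphs.

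In this letter we show that two rows of a portrait suffice for undecidability. The radius is two, the degree distribution is fixed once and for all, and the only variable input is the distribution of a single integer.

## Portraits

Networks are simple and undirected, and finite unless stated otherwise. Let $d_\ell(v)$ be the number of nodes at distance exactly $\ell$ from $v$. For a network with $N$ nodes,

$$B_{\ell,k}=\#\{v: d_\ell(v)=k\},\qquad P_\ell(k)=B_{\ell,k}/N,\qquad k\ge0. \tag{1}$$

We call $(P_1,P_2)$ the *rows* of the network. As in [1], corresponding rows are compared by the Kolmogorov–Smirnov statistic $K_\ell$, the largest difference between their cumulative distributions. For any two distributions on the nonnegative integers, put

$$D(P_1,P_2)=\inf_G \tfrac12\,(K_1+K_2), \tag{2}$$

where the statistics compare $(P_1,P_2)$ with the rows of $G$, and $G$ runs over networks of every size, with no bound on degrees. The pair is *realizable* if it equals the rows of some network, and *approximable* if $D=0$.

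Either row alone is unconstrained. Every finitely supported rational distribution is the $P_1$ of a disjoint union of cliques, and the $P_2$ of a disjoint union of complete bipartite graphs with equal sides.

## Results

1. **Two rows encode the halting problem.** There are fixed, finitely supported, rational distributions $P^*,Q_0,Q_1,Q_2$ with the following property. For $n\ge2$ let $T=n(n+1)/2$ and
$$Q^{(n)}=\frac{T-n}{T}\,Q_0+\frac{n-1}{T}\,Q_1+\frac1T\,Q_2. \tag{3}$$
From any Turing machine $M$ one can compute an $n$ such that:
   - if $M$ halts, a connected network has rows exactly $(P^*,Q^{(n)})$;
   - if $M$ does not halt, $D(P^*,Q^{(n)})>0$.

2. **Neither the exact nor the approximate problem is solvable.** For the pairs $(P^*,Q^{(n)})$, realizability and approximability are undecidable. The size of the smallest realization, when one exists, has no computable bound in terms of $n$. No algorithm computes $D$ to an arbitrary prescribed accuracy.

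3. **The failure of the Aldous–Lyons conjecture is visible in two rows.** There is a unimodular random rooted graph of bounded degree whose root has shell-size distributions with $D(P_1,P_2)>0$.

4. **At a prescribed size the problem is NP-complete.** It is NP-complete to decide whether an array with $N$ columns is the complete portrait of an $N$-node network. This remains true for arrays that force the network to be connected and of diameter two.

For Result 1, we first show that two rows can force a network to be essentially a cover of a chosen graph. We then choose that graph so that the second row counts fixed points of permutations. Finally, we make the permutations run a program written in the digits of $n$.

For a sequence of structures of size $N$, "almost all" means all but $o(N)$, that is, all but a fraction tending to zero. We use three elementary facts freely. In bounded degree, only $o(N)$ nodes lie within a fixed distance of an $o(N)$ set. A partial injection of a finite set extends to a permutation. Changing permutations at $o(N)$ points changes any fixed word in them at $o(N)$ points.

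## Comparing portraits

Let $H$ be a connected network of minimum degree at least two. A *cover* of $H$ has a nonempty set $V_h$ of nodes over each node $h$, and a perfect matching between $V_h$ and $V_{h'}$ for each link $hh'$. The *excess* of $v\in V_h$ is

$$e(v)=d_2(v)-d_2(h).$$

The *profile* of the cover is $\nu=(\nu_h)$, where $\nu_h$ is the distribution of $e$ on $V_h$. A family of distributions $(\nu_h)$ is *admissible* if every value in the support of $\nu_h$ occurs over $h$ in some cover.

**Lemma 1.** *There are a rational distribution $P^*$ and a rational affine map $\nu\mapsto Q[\nu]$, all with finite support, such that:*

*(i) a connected cover with profile $\nu$ yields a connected network with rows $(P^*,Q[\nu])$;*

*(ii) if $\nu$ is admissible and $D(P^*,Q[\nu])=0$, there are covers whose profiles tend to $\nu$.*

*Construction.* We use the familiar device of storing colors in pendant pieces. The difficulty is that the portrait does not say which degree goes with which value of $d_2$.

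Hang triangles on the nodes $h$ of $H$ until their degrees $q_h$ are distinct and at least 3. The new nodes have degree 2. Let $q=\max q_h$ and

$$E=q^2(q+1)^q,\qquad A_j=qE+q^2(q+1)^j\quad(2\le j\le q).$$

Now attach leaves to each node of degree $j$ until its degree is $A_j+1$. Call the result $H^+$. For a cover $G$, form $G^+$ by giving each node over $h$ the same attachments as $h$.

In any network, say that a node has *color* $j$ if its degree is $A_j+1$, and let $c(v)$ count the neighbors of $v$ that are not leaves. To a multiset $\mu$ of between 1 and $q$ colors assign the *window*

$$W(\mu)=\Big(\sum_{j\in\mu}A_j-q^2,\ \sum_{j\in\mu}A_j\Big].$$

Since $A_q=(q+1)E$ and $|\mu|qE-q^2\ge(|\mu|-1)A_q$, we have

$$\lceil k/A_q\rceil=|\mu|\quad\text{for } k\in W(\mu). \tag{4}$$

Distinct multisets have disjoint windows. For different sizes this follows from (4), and for equal sizes from the uniqueness of expansions in base $q+1$.

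Define the *defect* of $v$ as $\sum_{u\sim v}(d_1(u)-1)-d_2(v)$. It is nonnegative, and vanishes at leaves. A non-backtracking two-step walk that ends at a leaf reaches a node of the second shell that no other such walk reaches. So if $c\le q$ at $v$ and its neighbors, the defect is at most $q(q-1)$. If, in addition, the non-leaf neighbors of $v$ are colored, with nonempty multiset $\mu(v)$, then

$$d_2(v)\in W(\mu(v)). \tag{5}$$

Let $P^*$ be the first row of $H^+$. To obtain $Q[\nu]$, take the second row of $H^+$ and replace the contribution of each $h\in H$ by a copy of $\nu_h$, of mass $1/|H^+|$, shifted by the value of $d_2(h)$ in $H^+$.

*Proof of (i).* The attachments add the same amount to $d_2$ at $v\in V_h$ as at $h$. The attached nodes have the same shell sizes as in $H^+$. Hence $G^+$ has the stated rows.

*Proof of (ii).* Write $Q=Q[\nu]$. By admissibility and (5), the shifted $\nu_h$ stays in the window of $h$. Thus $\lceil k/A_q\rceil$ has the same distribution under $Q$ as under the second row of $H^+$. Take networks whose rows tend to $(P^*,Q)$.

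*Step 1: bounding the degrees.* Call a node good if $d_1$ and $d_2$ lie in the supports of $P^*$ and $Q$. Almost all nodes are good. A neighbor of a good node $v$ has degree at most $d_1(v)+d_2(v)$, which is bounded. So only $o(N)$ links join good nodes to the others, and deleting the others changes the first two shell sizes of only $o(N)$ good nodes. We may therefore assume that all degrees are at most $A_q+1$.

*Step 2: reading $c$.* Now $d_2(v)\le c(v)A_q$, so $c(v)\ge\lceil d_2(v)/A_q\rceil$ at every node. The sum of $c(v)$ is the total degree of the non-leaves, which is determined by the first row. The sum of the right-hand sides is determined by the second row. The two averages tend to their values in $H^+$, which agree by (4) and (5). Hence

$$c(v)=\lceil d_2(v)/A_q\rceil\le q\quad\text{for almost all }v. \tag{6}$$

*Step 3: coupling the rows.* Since $Q(0)=0$, almost every leaf is attached to a colored node, and it has $d_2=A_j$ if that color is $j$. The total mass of $Q$ on the values $A_j$ is exactly $P^*(1)$, so almost no other node takes these values. Consequently $NQ(A_j)+o(N)$ leaves are attached to nodes of color $j$.

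Together with the first row and (6), this shows that the sums

$$\sum_{v\text{ of color }j}1,\qquad \sum_{v\text{ of color }j}c(v),\qquad \sum_{v\text{ colored}}c(v)^2,$$

divided by $N$, tend to their normalized values in $H^+$. The same then holds for

$$\sum_j\ \sum_{v\text{ of color }j}(c(v)-j)^2,$$

which vanishes in $H^+$. So almost every node of color $j$ has $c=j$.

*Step 4: recovering the cover.* By (4) and (6), almost every node of color $q_h$ has $d_2$ in the window of $h$, because the $q_h$ are distinct. By (5), its neighbors have the same multiset of colors as the neighbors of $h$ in $H^+$.

Likewise, almost every node $v$ of color 2 has the $d_2$ of a node in a hanging triangle. It therefore has defect 2, and its non-leaf neighbors are a node $v'$ of color 2 and a node $u$ of some color $q_h$. We may assume $c(v')=2$. If $v'$ were not adjacent to $u$, the defect of $v$ would be at most 1. So $v,v',u$ form a hanging triangle.

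Let $V_h$ be the set of nodes of color $q_h$. Each $V_h$ has $N/|H^+|+o(N)$ nodes. Up to $o(N)$ exceptions, these sets are joined by perfect matchings along the links of $H$, and carry the correct attachments and no other links. Equalize their sizes, discard the exceptional links and complete the matchings. This gives a cover $G$ such that $G^+$ agrees with the given network within distance two of almost every node. Up to $o(N)$ nodes, $V_h$ is the set of nodes with $d_2$ in the window of $h$. The profile of $G$ therefore tends to $\nu$. ∎

## Counting open triangles

An *action* of a finite set of generators assigns to each a permutation of a nonempty finite set $X$. We often *double* an action, replacing $X$ by $X\times\{0,1\}$. For any subset of $X$ we can then add a generator that moves exactly the points over that subset, by swapping their two copies.

Given a list of nonempty reduced words $w_1,\dots,w_r$, with repetitions allowed, put

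$$F(x)=\#\{j: w_jx\ne x\}. \tag{7}$$

Below, $\pi$ denotes a distribution on the values that $F$ takes in at least one action.

**Lemma 2.** *There are a connected network $H$ of minimum degree at least two and a rational affine map $\pi\mapsto\nu[\pi]$ to admissible families such that:*

*(i) an action in which $F$ has distribution $\pi$ yields a cover with profile $\nu[\pi]$;*

*(ii) covers whose profiles tend to $\nu[\pi]$ yield actions in which the distribution of $F$ tends to $\pi$.*

*Construction.* We use the standard correspondence between covers and permutations [12], and impose relations by gluing in discs. We also need a gadget that conceals the individual terms of (7).

Take the line graph of the Heawood graph, which is cubic, bipartite and of girth six. Its links split into black and white triangles, each node lies in one triangle of each kind, and all other cycles have length at least six. Contract one white triangle to a node $o$. In this *gadget*, $o$ lies in three black triangles and every other node lies in one black and one white triangle. All other cycles have length at least five.

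Form the *base* by joining at $o$ one oriented pentagon for each generator and one gadget for each $j$. For each of the three black triangles at $o$ in gadget $j$, fix an orientation. Consider the closed walk $p_0,p_1,\dots,p_l=p_0$ that traces $w_j$ along the pentagons, in the order in which its letters act, and then goes backwards around the triangle. This walk never backtracks, even cyclically.

Attach a *cap* to each such walk. It has new nodes $\alpha_i,\beta_i$ $(i\in\mathbb Z_l)$ and $\gamma$, and links

$$p_i\alpha_i,\quad \alpha_i\alpha_{i+1},\quad \alpha_i\beta_i,\quad \beta_i\beta_{i+1},\quad \beta_i\gamma .$$

The *faces* $p_ip_{i+1}\alpha_{i+1}\alpha_i$, $\alpha_i\alpha_{i+1}\beta_{i+1}\beta_i$ and $\beta_i\beta_{i+1}\gamma$ tile a disc bounded by the walk. The base and the caps make up $H$.

Let $\nu_o$ be the distribution of $6F$ when $F$ has distribution $\pi$. Let $\nu_h$ be the point mass at 2 for the other gadget nodes, and at 0 for all remaining nodes.

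*Short cycles.* Call a cycle *short* if its length is 3 or 4. Each short cycle of $H$ is a gadget triangle, is a face, or lies among the new nodes of one cap. To see this, suppose that it meets both the base and a cap. Each $\alpha_i$ has only one neighbor in the base, so the cycle has a single segment outside the base, with two or three nodes. Two nodes give a face. Three nodes must be $\alpha_i,\alpha_{i+1},\alpha_{i+2}$ with $p_i=p_{i+2}$, which would be backtracking.

In a cover, a cycle through $h$ *closes* at $v\in V_h$ if its lift from $v$ returns to $v$. The nodes within distance two of $v$ are the ends of the lifts of non-backtracking walks of length at most two from $h$. Two such lifts end together exactly when the walks form a short cycle that closes at $v$. Since a gadget link lies in only one triangle, we obtain:

(a) $e(v)=0$ if and only if all short cycles through $h$ close at $v$.

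(b) If all short cycles through $h$ other than gadget triangles close at $v$, then $e(v)$ is twice the number of gadget triangles through $h$ that do not.

*Proof of (i).* After doubling, add for each $j$ a permutation $\bar w_j$ that moves exactly the points fixed by $w_j$. Put a copy of $X$ over each base node. Use the identity matching on every link, except for one link in each pentagon and triangle. On that link, in the chosen orientation, use the generator for a pentagon, $w_j$ for a black triangle of gadget $j$, and $\bar w_j$ for a white one.

Every lift of the boundary walk of a cap is then closed. Attach a copy of the cap to each lift. The result is a cover of $H$ in which all short cycles other than gadget triangles close.

Over any of its three corners, a black triangle of gadget $j$ closes at $x$ exactly when $w_jx=x$. A white one closes exactly when $w_jx\ne x$. By (b), the excess is $6F(x)$ over $o$, 2 over the other gadget nodes, and 0 elsewhere. This also proves admissibility.

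*Proof of (ii).* Let $X=V_o$, and let the generators act by lifting their pentagons. Every short cycle other than a gadget triangle contains a cap node, so by (a) almost all of its lifts are closed. The boundary of a cap can be contracted across its faces in a fixed number of steps. It therefore closes at almost every $x\in X$.

Thus, for almost all $x$, the three black triangles of gadget $j$ lift to paths from $x$ to $w_jx$. By (b), $e(x)=6F(x)$ for almost all $x$. ∎

## Programming portraits

A *condition* on a point $x$ is a Boolean combination of finitely many statements $wx=x$. It is *satisfiable* if it holds at every point of some action. It is *nearly satisfiable* if it holds at almost all points in some sequence of actions.

Conditions may also refer to labels from a finite alphabet, at $x$ or at points $wx$. Each bit of a label is represented by whether an auxiliary generator moves the point, and doubling supplies any desired labeling.

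We use the following result of Bowen, Chapman, Lubotzky and Vidick.

**Theorem A [9,10].** *From a Turing machine $M$ one can compute a condition $\varphi_M$ that is satisfiable if $M$ halts, and is not nearly satisfiable otherwise.*

In their terminology, one computes a subgroup test that has a perfect finitely described strategy in the first case, and sofic value less than 1 in the second. This is their correspondence between games and tests combined with Theorem 7.4 of [9], proved in [10]; see the proof of Corollary 7.5 in [9]. The condition $\varphi_M$ is the conjunction of the challenges that have positive probability.

The condition $\varphi_M$ grows with $M$, whereas $P^*$ must not. We therefore move the input into three frequencies. Computing by local rules is familiar from tilings [13], and the digits of a parameter serve as the input to a fixed system in [14].

**Lemma 3.** *There are a fixed condition $\Omega$ and a division of points into types $0,1,2$, defined by fixed conditions, with the following property. From any condition $\varphi$ one can compute $n\ge2$ such that, with $\lambda=(T-n,\,n-1,\,1)/T$:*

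*(i) if $\varphi$ is satisfiable, some action satisfies $\Omega$ everywhere and has type frequencies $\lambda$ on every orbit;*

*(ii) if a sequence of actions satisfies $\Omega$ at almost all points and has type frequencies tending to $\lambda$, then $\varphi$ is nearly satisfiable.*

*Reduction to three generators.* Suppose that $\varphi$ uses $s_0,\dots,s_{k-1}$. Take generators $a,t,m$, put $\hat s_i=t^{-i}at^i$, and call $x$ marked if $mx\ne x$. Require that one of $x,tx,\dots,t^{k-1}x$ be marked. If $x$ is marked, require also that every $\hat s_ix$ be marked and that $\varphi$ hold at $x$ for the $\hat s_i$.

A solution of $\varphi$ on $X$ gives a solution of this new condition. On $X\times\mathbb Z_k$, set $t(x,i)=(x,i+1)$ and $a(x,i)=(s_ix,i)$, and mark the layer $i=0$ by doubling.

Conversely, suppose that the new condition holds almost everywhere. The marked set has density at least $1/k-o(1)$, and each $\hat s_i$ maps almost all of it into itself. Extending these maps to permutations of the marked set shows that $\varphi$ is nearly satisfiable. So we may assume that $\varphi$ uses only $a,t,m$.

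*The program.* Write $\varphi$ as a nonempty conjunction of clauses, each a disjunction of literals $wx=x$ or $wx\ne x$. It can be checked by a string of decimal digits that operate on a word $w$, initially empty, and a flag, initially false:

- Digit 0 does nothing.
- Digits 1 to 6 multiply $w$ on the left by $a,a^{-1},t,t^{-1},m,m^{-1}$, respectively.
- Digit 7 sets the flag if $wx=x$, and digit 8 sets it if $wx\ne x$. Otherwise they leave it unchanged. Both then empty $w$.
- Digit 9 demands that the flag be set, then clears it and empties $w$.

Let $n$ be the integer whose digits, least significant first, are the string for $\varphi$. Its leading digit is 9, so $n\ge9$ and $n$ has fewer than $n$ digits.

*The condition $\Omega$.* We use generators $R,U,a,t,m,g$. Each point $y$ carries a digit $\sigma(y)$, a carry $\kappa(y)\in\{0,1\}$, a flag $f(y)$, and a bit saying whether it is an *end*. Call $y$ a *start* if $R^{-1}y$ is an end, and *active* if $U^{-1}y$ is an end. Non-ends have type 0, ends that are not starts have type 1, and ends that are starts have type 2.

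The condition $\Omega$ consists of four rules at $y$.

**(R1)** If $y$ is not an end, the following hold. If $y$ is a start, so is $Uy$. The point $Uy$ is an end exactly when $Ry$ is. If $Ry$ is not an end, then $URy=RUy$.

**(R2)** At a start, $\kappa(y)=1$. At an end, $\sigma(y)=\kappa(y)$. At a non-end,
$$\sigma(y)+10\,\kappa(Ry)=\sigma(Uy)+\kappa(y).$$

**(R3)** For $s\in\{a,t,m\}$, we have $sRy=Rsy$, and $sy$ is an end exactly when $y$ is.

**(R4)** At an active start, $gy=y$ and $f(y)$ is false. At an active non-end there are two cases.

- If $\sigma(y)\le6$, then $gRy=Rsgy$ and $f(Ry)=f(y)$. Here $s$ is the letter of the digit, or the identity for digit 0.
- If $\sigma(y)\ge7$, then $gRy=Ry$. For digit 7, $f(Ry)=f(y)\vee[gy=y]$. For digit 8, $f(Ry)=f(y)\vee[gy\ne y]$. For digit 9, $f(y)$ is true and $f(Ry)$ is false.

A *tape* of length $j$ is a sequence $y,Ry,\dots,R^{j-1}y$ running from a start to the first end. Tapes are disjoint, and there is one for each end.

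*Proof of (i).* Let $C=\{(i,j):1\le i\le j\le n\}$, which has $T$ points. Let $R$ increase $i$ cyclically modulo $j$, and let the ends be the points $(j,j)$. Put $U(i,j)=(i,j-1)$ for $i<j$, and $U(i,i)=(i,n)$. On the tape of length $j$, write the digits of $j$, padded with zeros, and the carries that arise in adding 1 to $j-1$. Then (R1) and (R2) hold, and the active points are those with $j=n$.

Given a solution of $\varphi$ on $X$, use $X\times C$, with $a,t,m$ acting on the first factor. At $(x,i,n)$, let $g$ apply to $x$ the word held by the program just before its $i$th digit, and let $f$ be the flag at that moment. Elsewhere let $g$ be the identity and $f$ be false. Then (R3) and (R4) hold. Every orbit is a union of copies of $C$, whose type frequencies are $\lambda$.

*Proof of (ii).* Let $N$ be the number of points and $r_j$ the number of tapes of length $j$. The type frequencies give

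$$r_1=N/T+o(N),\qquad \sum_j r_j=nN/T+o(N).$$

If a tape of length $j\ge2$ obeys (R1), then $U$ maps its first $j-1$ points onto a tape of length $j-1$. This map of tapes is injective. Hence $r_j\le N/T+o(N)$ for each $j\le n$. On the other hand,

$$N\ge\sum_j jr_j\ge(n+1)\sum_jr_j-\sum_{j\le n}(n+1-j)r_j ,$$

so $\sum_{j\le n}(n+1-j)r_j\ge N-o(N)$. The coefficients in this sum add up to $T$. Therefore

$$r_j=N/T+o(N)\qquad(1\le j\le n), \tag{8}$$

and these tapes contain almost all points.

Sum (R2) along a tape, with weight $10^{i-1}$ at position $i$. The carries telescope, so the tape displays a number one larger than its image under $U$ does. A tape of length 1 displays 1. By induction, almost every tape of length $n$ displays $n$.

Almost every point $y$ of these tapes is active. Indeed, for almost all such $y$, the point $U^{-1}y$ lies on a tape of length at most $n$ that obeys (R1). If it were not an end, $y$ would lie on a tape shorter than $n$.

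Let $X$ be the set of tapes of length $n$, and write $x_i$ for the $i$th point of $x\in X$. By (8), an $o(N)$ subset of $X$ is a vanishing fraction of $X$. By (R3), each of $a,t,m$ maps almost every $x\in X$ to a member of $X$, preserving positions. Extend these maps to permutations of $X$.

Now apply (R4) by induction on $i$. For almost all $x$ we get $gx_i=(wx)_i$, where $w$ is the word held just before digit $i$, and $f(x_i)$ is the flag at that moment on input $x$. Each step excludes only $o(N)$ further tapes, since $w$ permutes $X$. All demands of the program are thus met at almost every $x$, so $\varphi$ is nearly satisfiable. ∎

It remains to fold $\Omega$ and the types into a single count of the form (7).

**Lemma 4.** *After adding generators, there are a fixed list of words and an integer $L$ with the following properties. If $F(y)=L+i$ with $i\in\{0,1,2\}$, then $y$ satisfies $\Omega$ and has type $i$. Conversely, an action that satisfies $\Omega$ everywhere extends, after doubling, to one with $F(y)=L+\mathrm{type}(y)$ everywhere.*

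*Proof.* Let $\omega_0,\dots,\omega_{p-1}$ be the nontrivial words on which $\Omega$ and the types depend. Put $z(y)=\sum_j2^j[\omega_jy\ne y]$. Let $Z\subseteq\{0,\dots,2^p-1\}$ be the set of patterns that satisfy $\Omega$, and let $i(z)$ be the type of the pattern $z$.

Set $L=6\cdot2^p$. List each $\omega_j$ exactly $3\cdot2^j$ times. For each $z\in Z$, list a new generator $\tau_z$ exactly $L+i(z)-3z$ times.

If no $\tau_z$ moves $y$, then $F(y)<L$. If two or more do, then $F(y)\ge L+6$. If only $\tau_z$ does, then

$$F(y)=L+i(z)+3\,(z(y)-z),$$

which lies in $\{L,L+1,L+2\}$ exactly when $z(y)=z$. For the converse, let $\tau_z$ move precisely the points with $z(y)=z$. ∎

**Proof of Result 1.** Apply Lemma 2 to the list from Lemma 4, and Lemma 1 to the resulting $H$. This defines $P^*$. Let $Q_i=Q[\nu[\pi_i]]$, where $\pi_i$ is the point mass at $L+i$. All three values of $F$ occur, as one sees by applying Lemmas 3 and 4 to any satisfiable condition. None of these objects depends on $M$. Since the maps are affine, $Q^{(n)}=Q[\nu[\sum_i\lambda_i\pi_i]]$.

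Given $M$, compute $\varphi_M$ and then $n$. If $M$ halts, Lemmas 3(i), 4 and 2(i) give a cover with profile $\nu[\sum_i\lambda_i\pi_i]$. Each connected component of this cover is itself a cover. Its nodes over $o$ form a union of orbits, so it has the same profile. Lemma 1(i) gives the required connected network.

If $D(P^*,Q^{(n)})=0$, then Lemmas 1(ii), 2(ii), 4 and 3(ii), in that order, show that $\varphi_M$ is nearly satisfiable. By Theorem A, $M$ halts. ∎

**Proof of Result 2.** Deciding either property would decide halting. A computable size bound would decide realizability by exhaustive search. Computing $D$ to increasing accuracy would eventually certify $D>0$ whenever it holds. This would enumerate the non-halting machines, which is impossible. ∎

The statements about exact realization do not need Theorem A. Applied to a constant sequence, the proofs above have no exceptional points. So for every $\varphi$, the pair $(P^*,Q^{(n)})$ is realizable exactly when $\varphi$ is satisfiable. By a theorem of Slobodskoi [15], in the form of [16, Theorem 2.1], there is a finitely presented group in which no algorithm decides whether a word $w$ is trivial in every finite quotient. The condition "all relators fix $x$, and $w$ moves $x$" is satisfiable exactly when $w$ survives in some finite quotient.

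**Proof of Result 3.** The ergodic value of a subgroup test is its maximum value over invariant random subgroups of the free group. It is at least the sofic value, and it can be computably approximated from above [9]. The machines whose tests have ergodic value below 1 therefore form an enumerable set of non-halting machines. Hence some non-halting $M$ has ergodic value 1.

Every invariant random subgroup is the stabilizer of a random point in a probability-measure-preserving action [17]. So $\varphi_M$ holds almost surely in such an action. The forward constructions in Lemmas 1–4 use only products with finite sets and locally defined measure-preserving bijections, and thus apply to it unchanged. They produce a measure-preserving graph of bounded degree with rows $(P^*,Q^{(n)})$. The component of a random point is unimodular [11], and $D(P^*,Q^{(n)})>0$ by Result 1. ∎

## Realizing complete portraits

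We now prove Result 4. Membership in NP follows from breadth-first search. For hardness, we prescribe a degree sequence, set

$$B_{2,k}=B_{1,N-1-k}, \tag{9}$$

and declare all later shells empty. Then $\sum_v(d_1(v)+d_2(v))=N(N-1)$. The realizations are therefore exactly the networks that have the prescribed degrees and diameter at most two.

We reduce from 3-Partition, as do [6,7]. The input consists of integers $a_1,\dots,a_{3m}$ with $b/4<a_i<b/2$ and sum $mb$. The question is whether they split into triples of sum $b$. This is NP-complete even in unary [18].

Introduce *points* and *lines* as follows. For each $i$ there are $a_i+1$ ordinary points of weight $a_i$. There are also $m$ special points of weight $b$, making $p=m(b+4)$ points in all. For each $i$ there is a long line of size $a_i+2$. There are also

$$\binom p2-\sum_i\binom{a_i+2}{2}$$

lines of size 2. This number is nonnegative, since the sum is at most $\binom{p-m}{2}+(p-m)$. Let $l$ be the total number of lines.

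Prescribe degree $p-1-w$ for a point of weight $w$, and degree $l-1+s$ for a line of size $s$. The number of nodes, $p+l$, is polynomial in the unary input. Direct summation gives

$$\sum_{\text{lines}}s=p(p-1)-\sum_ia_i(a_i+2)=\sum_{\text{points}}d_1. \tag{10}$$

Suppose that a partition exists, and assign one special point to each triple. Let long line $i$ consist of its $a_i+1$ ordinary points and the special point of its triple. Use a line of size 2 for each pair of points not yet covered. Join each point to its lines, and all lines to one another. This network has the prescribed degrees and diameter two.

Conversely, take any realization. By (10), the total degree of the lines exceeds that of the points by $l(l-1)$. This difference is twice the number of links among lines minus twice the number among points. So the lines form a clique and the points an independent set, as in the criterion for split graphs [19]. A line of size $s$ is then adjacent to exactly $s$ points.

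Any two points have a common neighbor, and $\sum_{\text{lines}}\binom s2=\binom p2$. Hence any two points have exactly one common neighbor. At a point of weight $w$ this gives $\sum(s-1)=p-1$, summed over its lines, and so

$$\sum(s-2)=w .$$

Because $b/4<a_i<b/2$, an ordinary point of weight $a$ lies on exactly one long line, of size $a+2$. A special point lies on exactly three long lines, whose values $a_i$ sum to $b$.

If the value $a$ occurs $t$ times in the input, its long lines have $t(a+2)-t(a+1)=t$ incidences with special points. The $m$ triples thus use every value with the correct multiplicity, and form a partition. ∎

On these instances the degree of a node determines all of its shell sizes. The hardness theorems of [6] and [7] therefore hold already for connected networks of diameter two. This diameter is optimal, since diameter one allows only complete graphs.

## Conclusions and future work

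Each of the first two rows of a portrait can be prescribed freely, but no algorithm decides when they are compatible. Fixing the degree distribution does not help, and neither does asking only for arbitrarily good approximations. Fixing the size makes the problem finite. Even then, unless P = NP, no polynomial-time procedure constructs a network from every valid portrait.

These are worst-case results, and the degrees in $P^*$, though bounded, are enormous. It would be interesting to find the smallest maximum degree at which two rows become undecidable. The gap in Result 1 depends on $n$, and we do not know whether the problem stays undecidable at one fixed tolerance. Finally, our construction relies on triangles and squares. This suggests looking for general generating procedures among networks with few short cycles, where positive results are already available [5].
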